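# Serre presentations of quantum supersymmetric pairs with arbitrary black nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula, a sum over set partitions, that turns the defining relations of a quantum supergroup into those of its ıquantum subalgebras. Black nodes are allowed and may be odd. The formula gives a complete presentation exactly when the subalgebra has the expected PBW basis. We prove that it has this basis under a sign condition, for every symmetric Cartan datum and without using any Serre relation. For basic Lie superalgebras we determine exactly when it does.

## 1. Introduction

Chen, Ruan and Zhu [CRZ] treat quasi-split ıquantum supergroups of basic type, meaning those without black nodes. They realize them as iHopf algebras, prove a conversion formula indexed by matchings, and deduce Serre relations. The best other results I know are the following.

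* **No black nodes.** Kolb and Yakimov [KY1] treat pre-Nichols algebras of diagonal type. They give a star product, an algorithm for the relations, and a PBW criterion that has to be checked on defining relations.
* **No odd nodes.** The PBW theorem is due to Letzter [Le] and Kolb [Ko], and to Regelskis and Vlaar [RV] for generalized Satake diagrams. The relations and the star product are determined in [KY2, KY3].
* **Basic type, even black nodes.** Shen and Wang [SW] prove a PBW theorem and construct the quasi K-matrix. They argue case by case, under admissibility conditions and a further assumption on the diagram. Cui and Shen [CS] give a presentation with unspecified lower terms, and compute these terms in type A.
* **Odd black nodes.** Such pairs appear in [Sh] for type AIII and in [AMS, MS] for matrix and affine superalgebras. I know of no general PBW theorem or presentation for them.

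**What is new.** All results below allow black nodes of either parity.

1. Theorem A extends the conversion formula and the iHopf product rule to arbitrary black nodes and every symmetric bicharacter.
2. Theorem B gives a complete presentation with all lower terms in closed form. In particular it supplies the terms left undetermined in [CS] outside type A.
3. Theorem C proves the PBW theorem and the existence of the quasi K-matrix with no case analysis. It covers affine and indefinite superalgebras, and small quantum supergroups at odd roots of unity.
4. Theorem D gives necessary and sufficient conditions for the PBW property, on both the diagram and the parameters, for every simple system of basic type. It includes obstructions special to $G(3)$ and $F(4)$.

As in [CRZ], we do not add scalar multiples of $K_i^{-1}$ to the generators. The halves $U^\pm$ are always Nichols algebras, that is, quotients by the radical of Lusztig's form.

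**Sources of the method.** We solve the quasi K-matrix recursion of [BW, BK2] in the shuffle algebra, where a solution always exists. Theorem A(a) is modelled on the tensor quasi K-matrix of [BW] and its relation to Letzter's map [KY1, KY3]. For Drinfeld–Jimbo quantum groups, recursion (9) corresponds to [KY3, Theorem G], and Lemma 1 to [BK1, Proposition 2.5]. The half twist was applied to relations of Nichols algebras by Fang [Fa].

## 2. Setting and results

### 2.1. The shuffle algebra

Let $\Bbbk$ be a field, $I$ a finite set, and $Q=\bigoplus_{i\in I}\mathbb Z\alpha_i$. Let $\chi:Q\times Q\to\Bbbk^\times$ be a symmetric bicharacter, and put $q_{ij}=\chi(\alpha_i,\alpha_j)$.

The free algebra $T=\Bbbk\langle x_i\rangle$ is graded by the weights $|x_i|=\alpha_i$. Let $T_+$ be its augmentation ideal. Give $T\otimes T$ the product $(a\otimes b)(c\otimes d)=\chi(|b|,|c|)\,ac\otimes bd$. Let $\Delta u=\sum u_1\otimes u_2$ be the algebra map for which each $x_i$ is primitive.

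The full dual $T^*$ is an algebra under $(fg)(u)=\sum f(u_1)g(u_2)$. Write $[i_1\cdots i_n]$ for the functional dual to the word $x_{i_1}\cdots x_{i_n}$, and $f_\lambda$ for the component of $f$ of weight $\lambda$. Let $\kappa_\mu$ be the automorphism of $T^*$ that multiplies $f_\lambda$ by $\chi(\mu,\lambda)$. Put
$$(\partial_uf)(v)=f(uv),\qquad (r_uf)(v)=f(vu),$$
and abbreviate $\partial_{x_i},r_{x_i},\kappa_{\alpha_i}$ to $\partial_i,r_i,\kappa_i$. Since $\Delta$ is multiplicative,
$$\partial_u(fg)=\sum\kappa_{|u_2|}(\partial_{u_1}f)\,\partial_{u_2}g,\qquad r_u(fg)=\sum (r_{u_1}f)\,\kappa_{|u_1|}(r_{u_2}g).\tag{1}$$

We use the following standard facts [Lu, Ch. 1; Ro].

* The algebra map $T\to T^*$, $x_i\mapsto[i]$, defines a symmetric form on $T$. Let $J$ be its kernel. Its image $\mathbf f\cong T/J$ is the Nichols algebra.
* A homogeneous functional lies in $\mathbf f$ if and only if it kills $J$. Thus $\mathbf f$ is stable under all $\partial_u$ and $r_u$.
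* $\Delta J\subset J\otimes T+T\otimes J$.
* Word reversal $\sigma$ is an anti-automorphism of $T$ and of $T^*$. It preserves the form, $J$ and $\mathbf f$.

### 2.2. The quantum group

Let $\Gamma$ be an abelian group with elements $K_i,L_i$ and characters $\alpha_i:\Gamma\to\Bbbk^\times$, such that $\alpha_j(K_i)=q_{ij}=\alpha_j(L_i)^{-1}$. Define $K_\lambda$ and $L_\lambda$ multiplicatively. For $u\in T$, let $u^+$ and $u^-$ denote $u$ evaluated at $x_i=E_i$ and at $x_i=F_i$.

The algebra $U$ is generated by $\Bbbk\Gamma$ and the $E_i,F_i$, subject to $J^+=J^-=0$ and
$$gE_ig^{-1}=\alpha_i(g)E_i,\qquad gF_ig^{-1}=\alpha_i(g)^{-1}F_i,\qquad E_iF_j-F_jE_i=\delta_{ij}(L_i-K_i).$$
It has the triangular decomposition $U^-\otimes\Bbbk\Gamma\otimes U^+\cong U$, in either order, with $U^\pm\cong\mathbf f$ [He2]. So $f^+$ makes sense for $f\in\mathbf f$. Both the Drinfeld double and its quotient by $L_i=K_i^{-1}$ are included.

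The **super case** is
$$\chi(\lambda,\mu)=(-1)^{\mathsf p(\lambda)\mathsf p(\mu)}q^{(\lambda,\mu)},\qquad q\in\Bbbk^\times,\quad -1\notin q^{\mathbb Z}.$$
Here $\mathsf p:Q\to\mathbb Z/2$ is any parity and $(\,,\,)$ is any symmetric integral form. Put $b_{ij}=(\alpha_i,\alpha_j)$. Then $U$ is the quantum supergroup with its parity operator $\varrho$ adjoined. In the notation of [CRZ],
$$E_i=(q_i^{-1}-q_i)\mathsf E_i,\quad F_i=\mathsf F_i\varrho^{\mathsf p(\alpha_i)},\quad K_i=\mathsf K_i\varrho^{\mathsf p(\alpha_i)},\quad L_i=\mathsf K'_i\varrho^{\mathsf p(\alpha_i)}.$$

### 2.3. Satake data

Fix a set $X\subset I$ of *black* nodes and an involution $\tau$ of the remaining *white* nodes. Let $Q_X$, $T_X$ and $\mathbf f_X$ be generated by the black nodes. Put $\operatorname{ad}_jf=[j]f-(\kappa_jf)[j]$.

**Definition.** A *Satake datum* is a choice, for each white $i$, of a nonzero $y_i\in\mathbf f$ of weight $\beta_i\in\alpha_{\tau i}+Q_X$, such that:

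* $r_jy_i=0=\operatorname{ad}_jy_i$ for all $j\in X$;
* the endomorphism $\Theta$ of $Q$ that fixes $Q_X$ and sends each white $\alpha_i$ to $-\beta_i$ is an involution preserving $\chi$.

We put $y_j=0$ for $j\in X$. The usual parameters are absorbed in the scaling of the $y_i$.

In [Ko, SW] one has $\Theta=-w_X\tau$, and $y_i^+$ is a multiple of $T_{w_X}(E_{\tau i})$, the highest vector of $\operatorname{ad}(U_X^+)E_{\tau i}$. For an example with odd black nodes, take a chain $i,j_1,\dots,j_n,k$ of type A with arbitrary parities and even total weight. Let the $j_a$ be black, and put $\tau i=k$, $y_i=c_i[j_1\cdots j_nk]$ and $y_k=c_k[j_n\cdots j_1i]$.

For white $i$ put $\bar\alpha_i=\alpha_i+\beta_i$, and let $\Lambda=\sum_i\mathbb N\bar\alpha_i$. From $\Theta^2=1$ we get $\bar\alpha_i=\bar\alpha_{\tau i}$, so $\Theta$ fixes $\alpha_i-\alpha_{\tau i}$. If $\Theta\mu=\mu$, then $\chi(\mu,\alpha_i-\Theta\alpha_i)=1$. Hence
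$$\chi(\alpha_j,\lambda)=1,\qquad\chi(\alpha_i,\lambda)=\chi(\alpha_{\tau i},\lambda)\qquad(\lambda\in\Lambda,\ j\in X,\ i\notin X).\tag{2}$$

The functional $y_i$ is supported on words $wx_{\tau i}$ with $w$ black. It is therefore determined by $z_i=r_{\tau i}y_i$, a nonzero element of $\mathbf f_X$. Lemma 1 below shows that
$$z_{\tau i}=\nu_i\,\sigma(z_i)\quad\text{for some }\nu_i\in\Bbbk^\times.\tag{3}$$
Clearly $\nu_i\nu_{\tau i}=1$. Put $y_i'=\nu_i\sigma(y_i)$ for white $i$, and $y_j'=0$ for black $j$.

Let $\Gamma_\theta\subset\Gamma$ be a subgroup containing $K_j,L_j$ for $j\in X$ and $L_iK_{\tau i}$ for $i\notin X$. Assume that every $\bar\alpha_i$ is trivial on $\Gamma_\theta$. Assume also that some homomorphism $d:\Gamma\to\mathbb Q$ vanishes on $\Gamma_\theta$ and has $d(L_i)=1$ for all white $i$. The usual choices, with $\varrho\in\Gamma_\theta$, satisfy these assumptions. Put
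$$H=\mathbf f_X^+\cdot\Bbbk\Gamma_\theta,\qquad B_i=F_i+L_iy_i^+\quad(i\in I).$$
The ıquantum group $\mathcal B$ is the subalgebra generated by $H$ and the $B_i$. By (2) and $\operatorname{ad}_jy_i=0$,
$$gB_ig^{-1}=\alpha_i(g)^{-1}B_i,\qquad E_jB_i-B_iE_j=\delta_{ij}(L_j-K_j)\qquad(g\in\Gamma_\theta,\ j\in X).\tag{4}$$

Fix a set $\mathcal M$ of words that gives a basis of $T/J$. The datum is **flat** if the monomials $w(B)$, $w\in\mathcal M$, form a basis of the left $H$-module $\mathcal B$. This is the PBW property.

### 2.4. Results

Put $Z(x_i)=B_i$. For a nonempty word $v$, put
$$Z(x_iv)=L_i\,(r_vy_i)^+K_{|v|}.$$
This element lies in $H$. It vanishes unless $i$ is white and $v$ is a black word followed by $x_{\tau i}$.

Define a linear map $W:T\to\mathcal B$ by $W(1)=1$ and, for $w=x_{i_1}\cdots x_{i_n}$,
$$W(w)=\sum_{P_1,\dots,P_s}\ \Big(\prod_{\substack{a<b\\ a\text{ in a later block than }b}}q_{i_ai_b}\Big)\,Z(w_{P_1})\cdots Z(w_{P_s}).\tag{5}$$
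The sum is over the set partitions of $\{1,\dots,n\}$, with blocks ordered by their least elements. Here $w_P$ is the subword in the positions $P$. Thus $W(w)$ is $w(B)$ plus terms with fewer factors $B_i$. If $X=\emptyset$, only partial matchings contribute, as in [CRZ, Theorem A].

Define $\gamma\in T^*$, recursively in the word length, by
$$\gamma(1)=1,\qquad\partial_i\gamma=y_i\gamma\quad(i\in I).\tag{6}$$
It is invertible. Put $\phi(u)=(\partial_u\gamma)\gamma^{-1}$.

**Theorem A.** *For every Satake datum, $\phi(T)\subset\mathbf f$, and the following hold.*

(a) $W(u)=\sum u_1^-L_{|u_2|}\phi(u_2)^+$.

(b) $W(uv)=\sum W(u_1)\,\Omega(u_2,v_1)\,W(v_2)$. *Here $\Omega$ is the $H$-valued pairing given by $\Omega(u,v)=L_{|u|}(r_v\phi(u))^+K_{|v|}$ if $|u|+\Theta|v|\in Q_X$, and by $\Omega(u,v)=0$ otherwise.*

For $X=\emptyset$, the pairing $\Omega$ is the $\tau$-twisted Hopf pairing, up to a scalar and a group element that depend on the weight. So (b) is the counterpart of the iHopf product rule, solved for the undeformed product.

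**Theorem B.** *Let $\mathcal S$ be any set of homogeneous generators of the ideal $J$. The following are equivalent:*

(a) *the datum is flat;*

(b) $W(J)=0$;

(c) $\gamma_\lambda\in\mathbf f$ *for all $\lambda$;*

(d) $\gamma(p)=0$ *for every $p\in\mathcal S$ whose weight lies in $\Lambda$.*

*In that case $h\otimes u\mapsto hW(u)$ is a bijection $H\otimes\mathbf f\to\mathcal B$. The algebra $\mathcal B$ is presented over $H$ by the generators $B_i$, the relations (4), and*
$$W(p)=0\qquad(p\in\mathcal S),$$
*with $W$ given by (5). The series $\Upsilon=\sum\gamma_\lambda^+$ is a quasi K-matrix: it commutes with $H$, and $B_i\Upsilon=\Upsilon\,(F_i+(y_i')^+K_i)$.*

For $\lambda=\alpha_{i_1}+\dots+\alpha_{i_n}$ put $t(\lambda)=(-1)^n\prod_{a<b}q_{i_ai_b}$. In the super case let $\operatorname{sg}(\pm q^m)=\pm1$, and define
$$\varepsilon_i=\nu_i\operatorname{sg}t(\bar\alpha_i)\qquad(i\notin X).$$
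If $\tau i\ne i$, the condition $\varepsilon_i=1$ only fixes the relative scaling of $y_i$ and $y_{\tau i}$, and can always be arranged. If $\tau i=i$, then $\varepsilon_i=\pm1$ does not depend on the scaling.

**Theorem C.** *In the super case, a Satake datum with $\varepsilon_i=1$ for all white $i$ is flat.*

The last theorem refers to two simple systems. We give their matrices $(b_{ij})$ up to a scalar:
$$G(3):\ \begin{pmatrix}6&-3&0\\-3&0&2\\0&2&-2\end{pmatrix},\qquad F(4):\ \begin{pmatrix}6&-3&0&0\\-3&0&1&0\\0&1&-2&2\\0&0&2&-4\end{pmatrix}.\tag{7}$$
The odd nodes are $2,3$ for $G(3)$, and $2$ for $F(4)$. Distinct nodes $i,j$ are *adjacent* if $b_{ij}\neq0$.

**Theorem D.** *Let $\Bbbk=\mathbb C(q)$. Take any simple system of a basic Lie superalgebra, with $\alpha\in\mathbb Q$ for $D(2|1;\alpha)$. A Satake datum is flat if and only if none of the following occurs.*

1. $\bar\alpha_i=2\alpha_i$ *with $\alpha_i$ isotropic.*
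2. $\bar\alpha_i=2\alpha_i+\alpha_j$, *where $i,j$ form an even diagram $A_2$.*
3. $\bar\alpha_i=\alpha_j+2\alpha_i+\alpha_k$, *where $j,i,k$ form the even–isotropic–even diagram of $\mathfrak{sl}(2|2)$.*
4. *The system is that of $G(3)$ in (7), $\tau=\mathrm{id}$, and $X=\{1\}$ or $\{1,3\}$.*
5. *The system is that of $F(4)$ in (7), $\tau=\mathrm{id}$, and $X=\{1,4\}$ or $\{1,3,4\}$.*
6. $k=\tau i\neq i$ *and $\varepsilon_i\ne1$, and either $\bar\alpha_i=\alpha_i+\alpha_k$ with $b_{ik}=0$, or $\bar\alpha_i=\alpha_i+\alpha_j+\alpha_k$ with $i,j,k$ pairwise adjacent.*

The diagram in case 3, case 4 with $X=\{1\}$, and case 5 with $X=\{1,3,4\}$ all satisfy [SW, Definition 2.3]. So super admissibility alone does not imply flatness.

## 3. The functional $\gamma$

**Lemma 1.** *Equation (3) holds.*

*Proof.* By (1), for homogeneous $f$,
$$\partial_k\operatorname{ad}_jf=q_{jk}\operatorname{ad}_j\partial_kf+\delta_{jk}\big(1-\chi(\alpha_k,|f|)^2\big)f.$$
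For a black word $w=x_{j_1}\cdots x_{j_n}$ and $k\in X$, put
$$P^+(w)=\operatorname{ad}_{j_1}\cdots\operatorname{ad}_{j_n}[i],\qquad P^-(w)=\partial_{j_1}\cdots\partial_{j_n}y_i,$$
$$d_kw=\sum_{w=w'x_kw''}\chi(\alpha_k,|w'|)\big(1-\chi(\alpha_k,\alpha_i+|w''|)^2\big)\,w'w''.$$
We have $\partial_k[i]=0$ and $\operatorname{ad}_ky_i=0$. By (2), $\chi(\alpha_k,\beta_i)=\chi(\alpha_k,\alpha_i)^{-1}$. Iterating the commutation rule therefore gives
$$\partial_kP^+(w)=P^+(d_kw),\qquad \operatorname{ad}_kP^-(w)=q_{kk}^{-1}\chi(\alpha_k,\alpha_i+|w|-\alpha_k)^{-2}\,P^-(d_kw).$$

We claim that $P^-(u)=0$ implies $P^+(u)=0$, for homogeneous $u\in T_X$. This is clear in length $0$. In positive length, $P^-(u)=0$ gives $P^-(d_ku)=0$. By induction, $\partial_kP^+(u)=0$ for all $k\in X$.

By (1), each $\operatorname{ad}_j$ preserves $\ker r_k$. So $P^+(u)$ is supported on words consisting of a nonempty black word followed by $x_i$. Such words begin with a black letter, so $P^+(u)=0$. This proves the claim.

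Now let $u$ have the common weight of $z_i$ and $z_{\tau i}$, and suppose $z_i(\sigma u)=0$. Then $P^-(u)=z_i(\sigma u)[\tau i]=0$, so $P^+(u)=0$. Hence the corresponding combination $\operatorname{ad}(u)x_i$ of iterated commutators in $T$ lies in $J$. It equals $ux_i$ plus words ending in a black letter. Therefore
$$z_{\tau i}(u)=y_{\tau i}(\operatorname{ad}(u)x_i)=0.$$
So the kernel of $\sigma z_i$ lies in that of $z_{\tau i}$. Both functionals are nonzero, so they are proportional. ∎

By Lemma 1, $r_iy_k=\partial_ky_i'$ for all $i,k\in I$. Both sides equal $z_k$ if $i$ is white and $k=\tau i$, and both vanish otherwise.

**Lemma 2.**

(i) *$\gamma$ is supported on $\Lambda$. Hence $\kappa_j\gamma=\gamma$ for black $j$, and $\kappa_i\gamma=\kappa_{\tau i}\gamma$ for white $i$.*

(ii) *Every $\gamma_\lambda$ commutes with $\mathbf f_X$.*

(iii) *$r_i\gamma=\gamma y_i'$ for all $i\in I$.*

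*Proof.* Part (i) follows from (6) by induction on the length, and from (2).

For the other parts, note that if $f(1)=0$ and $\partial_kf=y_kf$ for all $k$, then $f=0$, again by induction on the length.

For (ii), take $f=[j]\gamma-\gamma[j]$ with $j\in X$. The condition $\operatorname{ad}_jy_k=0$ reads $q_{jk}[j]y_k=y_k[j]$. So
$$\partial_kf=y_kf+\delta_{jk}(\gamma-\kappa_j\gamma)=y_kf.$$

For (iii), take $f=r_i\gamma-\gamma y_i'$. Then $f(1)=0$. Since $\partial_k$ commutes with $r_i$,
$$\partial_kf=y_kf+(r_iy_k)\,\kappa_i\gamma-(\kappa_k\gamma)\,\partial_ky_i'.$$
The last two terms vanish unless $k=\tau i$. In that case they equal $z_k(\kappa_k\gamma)-(\kappa_k\gamma)z_k$, which is zero by (ii). ∎

**Lemma 3.** *If $\gamma$ kills $J$ in all lengths less than $n$, then it kills $T_+J+JT_+$ in length $n$.*

*Proof.* Let $u\in J$ have length $n-1$. By (6) and Lemma 2(iii),
$$\gamma(x_iu)=\sum y_i(u_1)\gamma(u_2),\qquad\gamma(ux_i)=\sum\gamma(u_1)y_i'(u_2).$$
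Both vanish, because $\Delta u\in J\otimes T+T\otimes J$ and $y_i,y_i'$ kill $J$. ∎

## 4. Proof of Theorem A

We have $\phi(1)=1$ and $\phi(x_i)=y_i$. Also $\phi$ kills every word that begins with a black letter. Applying $\partial_v$ to $\partial_u\gamma=\phi(u)\gamma$ gives
$$\phi(uv)=\sum\kappa_{|v_2|}(\partial_{v_1}\phi(u))\,\phi(v_2).$$
Taking $v=x_i$ shows inductively that $\phi(T)\subset\mathbf f$.

**Part (a).** We work in $\operatorname{Hom}(T,U)$ with the convolution $(a*b)(u)=\sum a(u_1)b(u_2)$. For $y\in\mathbf f$ define
$$F(u)=u^-,\quad R_y(u)=(r_uy)^+K_{|u|},\quad D_y(u)=L_{|u|}(\partial_uy)^+,\quad\Phi(u)=L_{|u|}\phi(u)^+.$$
We have $K_\mu f^+=(\kappa_\mu f)^+K_\mu$ and $f^+L_\mu=L_\mu(\kappa_\mu f)^+$. So (1) says that $R_{yy'}=R_y*R_{y'}$ and $D_{yy'}=D_y*D_{y'}$. The formula for $\phi(uv)$ becomes
$$\Phi(uv)=L_{|u|}\,(D_{\phi(u)}*\Phi)(v).$$

For a word $w$, the relations of $U$ give
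$$E_iw^--w^-E_i=\sum_{w=w'x_iw''}\Big(\chi(\alpha_i,|w''|)\,(w'w'')^-L_i-\chi(\alpha_i,|w'|)\,K_i(w'w'')^-\Big).$$
This is the identity $R_y*F=F*D_y$ for $y=[i]$. By multiplicativity, it holds for all $y\in\mathbf f$.

Put $W'=F*\Phi$. Using $L_\mu v^-=\chi(\mu,|v|)v^-L_\mu$, we obtain
$$\begin{aligned}W'(uv)&=\sum u_1^-L_{|u_2|}\,(F*D_{\phi(u_2)}*\Phi)(v)\\&=\sum u_1^-L_{|u_2|}\,(r_{v_1}\phi(u_2))^+K_{|v_1|}\,W'(v_2).\end{aligned}\tag{8}$$
For $u=x_i$ this reads
$$W'(x_iv)=\sum Z(x_iv_1)\,W'(v_2).\tag{9}$$
The map $W$ satisfies the same recursion, obtained by splitting off the block $P_1$ in (5). Also $W'(1)=1$. Hence $W=W'$.

**Part (b).** For maps $a,b:T\to\mathbf f$, put $(a\star b)(u)=\sum\kappa_{|u_2|}(a(u_1))\,b(u_2)$. This is the product $*$ transported along $a\mapsto(u\mapsto L_{|u|}a(u)^+)$, so it is associative.

Let $C_\mu$ be the space of maps $T\to\mathbf f_X$ that vanish on $T_\lambda$ unless $\lambda+\Theta\mu\in Q_X$. Then $C_\mu\star C_{\mu'}\subset C_{\mu+\mu'}$. Define $\theta_k\in C_{\alpha_k}$ by $\theta_k(1)=0$ and $\theta_k(u)=\partial_uy_k'$ for $u\in T_+$.

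Apply $r_k$ to $\phi(u)\gamma=\partial_u\gamma$ and use Lemma 2(iii). This gives
$$r_k\phi(u)\cdot\kappa_k\gamma=\sum\kappa_{|u_2|}(\phi(u_1))\cdot\kappa_{|u_2|}\gamma\cdot\theta_k(u_2).$$
By Lemma 2, in each nonzero term $\kappa_{|u_2|}\gamma$ equals $\kappa_k\gamma$ and commutes with $\theta_k(u_2)$. Cancelling it gives $r_k\phi=\phi\star\theta_k$.

For $\omega\in C_\mu$, equation (1) now gives
$$r_k(\phi\star\omega)=\phi\star(\theta_k\star\omega'+r_k\omega),\qquad\text{where }\omega'(u)=\chi(\alpha_k,|u|)\,\kappa_k\omega(u).$$
The expression in parentheses lies in $C_{\mu+\alpha_k}$. Indeed $r_k\omega=0$ if $k$ is white, and $C_{\mu+\alpha_k}=C_\mu$ if $k$ is black. By induction, every word $v$ satisfies $r_v\phi=\phi\star\omega_v$ for some $\omega_v\in C_{|v|}$.

Suppose $|u|+\Theta|v|\in Q_X$. Then only black words $u_1$ can contribute to $(\phi\star\omega_v)(u)$, and $\phi$ kills the nonempty ones. So $\omega_v(u)=r_v\phi(u)$. In this situation $L_{|u|}K_{|v|}\in\Gamma_\theta$.

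Hence $\Omega(u,v)=L_{|u|}\omega_v(u)^+K_{|v|}\in H$ for all $u$ and $v$. Substituting $r_{v_1}\phi=\phi\star\omega_{v_1}$ in (8) proves (b). ∎

## 5. Proof of Theorem B

Filter $U$ by the spaces $U_n=\sum U^+\Gamma w^-$, and $\mathcal B$ by the spaces $\mathcal B_n=\sum H\,w(B)$. Both sums are over words of length at most $n$. These are algebra filtrations, the second by (4).

For $w$ of length $n$, we have $w(B)\in w^-+U_{n-1}$ and $W(w)\in w(B)+\mathcal B_{n-1}$. The triangular decomposition then gives:

(†) If $\sum_{w\in\mathcal M}h_w\,w(B)\in U_n$ with $h_w\in H$, then $h_w=0$ for all $w$ of length greater than $n$. In particular, the $w(B)$ with $w\in\mathcal M$ are linearly independent over $H$.

**(c)⇔(d).** Condition (c) says that $\gamma(J)=0$, which implies (d). The converse follows from Lemmas 2(i) and 3, by induction on the length.

**(c)⇒(b).** For $p\in J$ we have $\partial_p\gamma=0$, because $J$ is an ideal. So $\phi(J)=0$. Theorem A(a) and $\Delta J\subset J\otimes T+T\otimes J$ give $W(J)=0$.

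**(b)⇒(c).** By Theorem A(a), the counit of $U$ sends $W(u)$ to $\phi(u)(1)=\gamma(u)$.

**(b)⇒(a), and the presentation.** Let $\mathcal A$ be the algebra with the stated presentation, filtered like $\mathcal B$. By (b), it maps onto $\mathcal B$.

If $p\in\mathcal S$ has length $n$, the relation $W(p)=0$ puts $p(B)$ in $\mathcal A_{n-1}$. The same then holds for every element of $J$ of length $n$. By induction, the $w(B)$ with $w\in\mathcal M$ span $\mathcal A$ over $H$. Their images in $\mathcal B$ are independent by (†). So $\mathcal A\cong\mathcal B$, and the datum is flat.

**(a)⇒(b).** By (a) and (†), the $w(B)$ with $w\in\mathcal M$ of length at most $n$ form an $H$-basis of $\mathcal B_n$. By unitriangularity, the $W(w)$ with $w\in\mathcal M$ form an $H$-basis of $\mathcal B$.

Let $\pi$ be the projection of $U=\bigoplus_{g\in\Gamma}U^-gU^+$ onto the summands with $d(g)=0$. It is left $H$-linear, since moving $E_j$ past $U^-$, for $j\in X$, introduces only $K_j$ and $L_j$. The number $d(L_{|v|})$ counts the white letters of $v$, and $\phi$ kills nonempty black words. So Theorem A(a) gives $\pi W(u)=u^-$.

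For $p\in J$, write $W(p)=\sum_{w\in\mathcal M}h_wW(w)$. Applying $\pi$ gives $\sum h_ww^-=0$. So every $h_w$ is zero. This proves (b), and also the bijectivity of $H\otimes\mathbf f\to\mathcal B$.

**The quasi K-matrix.** By Lemma 2(i) and (ii), $\Upsilon$ commutes with $H$. Evaluating $R_y*F=F*D_y$ at $x_i$ gives
$$y^+F_i+(r_iy)^+K_i=F_iy^++L_i(\partial_iy)^+.$$
Sum this over $y=\gamma_\lambda$, and use (6) and Lemma 2(iii). ∎

## 6. Proof of Theorem C

Taking signs in $\chi(\beta_i,\beta_i)=\chi(\alpha_i,\alpha_i)$ shows that $\bar\alpha_i$ is even. So every element of $\Lambda$ is even. We have $t(\lambda+\mu)=t(\lambda)t(\mu)\chi(\lambda,\mu)$. Hence $\operatorname{sg}t$ is multiplicative on $\Lambda$.

By Lemma 2(iii),
$$\partial_i(\sigma\gamma)=\sigma(r_i\gamma)=\nu_iy_i\,\sigma\gamma$$
for white $i$, and $\partial_j(\sigma\gamma)=0$ for black $j$. By hypothesis, $\nu_i=\operatorname{sg}t(\bar\alpha_i)$. So $\sum_\lambda\operatorname{sg}t(\lambda)\,\gamma_\lambda$ satisfies the same recursion as $\sigma\gamma$, with the same constant term. Therefore
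$$\sigma\gamma_\lambda=\operatorname{sg}t(\lambda)\,\gamma_\lambda.\tag{10}$$

Suppose that $\gamma(J)\ne0$. Choose $p\in J$, homogeneous of weight $\lambda$ and of minimal length, with $\gamma(p)\neq0$.

The antipode of the braided Hopf algebra $T$ is $S(u)=t(|u|)\,\sigma(u)$, and it preserves $J$. We have $\sum S(p_1)p_2=0$ and
$$\Delta p-p\otimes1-1\otimes p\in J\otimes T_++T_+\otimes J.$$
Hence $p+S(p)\in JT_++T_+J$. Lemma 3 and (10) give
$$0=\gamma(p+S(p))=\big(1+t(\lambda)\operatorname{sg}t(\lambda)\big)\,\gamma(p).$$
But $t(\lambda)\operatorname{sg}t(\lambda)$ is a power of $q$, so it is not $-1$. This contradiction shows that $\gamma(J)=0$, and Theorem B applies. ∎

**The quasi-split case.** Here $y_i=c_i[\tau i]$, and the hypothesis reads $c_{\tau i}=(-1)^{\mathsf p(\alpha_i)}c_i$. Under this condition the PBW property holds for every form, with no relations to check.

## 7. Proof of Theorem D

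### 7.1. Generators of $J$

We use two published results. Let $\mathfrak n$ be the positive nilpotent part of the Lie superalgebra.

**PBW theorem for $\mathbf f$.** We have $\dim\mathbf f_\lambda=\dim U(\mathfrak n)_\lambda$ for all $\lambda$. This is due to Yamane [Ya] for types A–D and for the distinguished exceptional systems. It passes to the other systems by Heckenberger's reflections [He1].

**Serre theorem** [Zh, §3.2]. The Lie superalgebra $\mathfrak n$ is defined by relations of the following kinds. The numbers in parentheses are Zhang's cases.

* **S1.** $[e_i,e_i]$, with $b_{ii}=0$.
* **S2.** $[e_i,e_k]$, with $i\neq k$ and $b_{ik}=0$.
* **S3.** $(\operatorname{ad}e_i)^ne_j$, with $n=1-2b_{ij}/b_{ii}\ge2$.
* **S4.** $[e_i,[e_j,[e_i,e_k]]]$, with $b_{ii}=b_{jk}=0$ and $b_{ij}=-b_{ik}\ne0$ (1, 2, 3, 9).
* **S5.** One element of weight $\alpha_i+\alpha_j+\alpha_k$ for each triangle. Here $b_{ij}+b_{jk}+b_{ik}=0$ (6, 10, 13, 14).
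* **S6.** An element of weight $\alpha_i+2\alpha_j+3\alpha_k+\alpha_l$ on a chain $i,j,k,l$. Up to a scalar, $b_{ii}\in\{0,2\}$, $b_{ij}=-1$, $b_{kl}=2$ and $b_{ll}=-4$ (5).
* **S7.** Elements of odd parity (4, 7, 11).
* **S8.** For the systems (7), the following elements (12, with nodes $1$ and $3$ exchanged, and 8):
$$R_G=[[e_2,e_3],[e_1,[e_2,e_3]]]-[[e_2,e_1],[[e_3,e_3],e_2]],$$
$$R_F=[[e_1,e_2],[[e_2,e_3],[e_3,e_4]]]-[[e_2,e_3],[[e_1,e_2],[e_3,e_4]]].$$

Let $J_A$ consist of the elements of $J$ whose coefficients are regular at $q=1$. Let $\bar J\subset\mathbb C\langle e_i\rangle$ be its specialization at $q=1$. We recall why $\bar J$ is the kernel of $\mathbb C\langle e_i\rangle\to U(\mathfrak n)$.

The ideal $\bar J$ is a graded Hopf ideal, so it is generated by its Lie elements. Consider the operator
$$w\mapsto\sum_{w=w'x_iw''}\chi(\alpha_i,|w'|)\,\frac{1-\chi(\alpha_i,|w''|)^2}{1-q^2}\,w'w''.$$
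On each weight space it is a combination of $([i]\otimes\mathrm{id})\Delta$ and $(\mathrm{id}\otimes[i])\Delta$, so it preserves $J_A$. At $q=1$ it acts on Lie elements of length at least $2$ as a nonzero multiple of $\operatorname{ad}f_i$. The Lie elements of $\bar J$ thus form an ideal of the auxiliary contragredient algebra that meets the Cartan subalgebra trivially. So they vanish in $\mathfrak n$. Equality follows by comparing dimensions.

This has two consequences. First, by Nakayama's lemma, homogeneous lifts of S1–S8 generate $J$. Second, we have a test:

(T) If $f\in\mathbf f$ has coefficients regular at $q=1$, then $f|_{q=1}$ kills S1–S8.

By Theorem B, it remains to decide when the weight $\lambda=\sum n_a\alpha_a$ of a generator lies in $\Lambda$, and to examine $\gamma_\lambda$ in those cases. If $\lambda\in\Lambda$, then $\lambda$ is even, by §6. By (2) and the shape of the $\bar\alpha_a$, we also have:

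* If $a$ is black, then $(\lambda,\alpha_a)=0$.
* If $a$ is white, then $n_{\tau a}=n_a$ and $(\lambda,\alpha_{\tau a})=(\lambda,\alpha_a)$. If moreover $n_a$ is odd, then $\tau a\ne a$.

A node $i$ with $b_{ii}=-2b_{ij}\neq0$ for some $j$ is even, because odd non-isotropic simple roots have even Cartan integers.

Finally, by (6), $\gamma_{\bar\alpha_i}$ takes the value $z_a(w)$ on $x_awx_{\tau a}$ for $a\in\{i,\tau i\}$. It vanishes on all other words.

### 7.2. The relations S1–S7

**S1.** The weight lies in $\Lambda$ exactly in case 1. Then $\gamma_\lambda$ is a nonzero multiple of $[ii]$, which takes the value $2$ on S1. By (T), the datum is not flat.

**S2.** The weight lies in $\Lambda$ exactly when $k=\tau i$ and $\lambda=\bar\alpha_i$. The generator is $p=x_ix_k-q_{ik}x_kx_i$, where $q_{ik}=t(\lambda)=\pm1$. So $\gamma(p)=z_i(1)(1-\varepsilon_i)$. This is the first part of case 6.

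**S3.** Let $\lambda\in\Lambda$. Then $j$ is black, and $\lambda=\bar\alpha_i$ because $n_j=1$. So $n=2$. The equation $(\lambda,\alpha_j)=0$ gives $b_{jj}=-2b_{ij}=b_{ii}$, which is case 2. There $\gamma_\lambda$ is a nonzero multiple of $[iji]$, which takes the value $-2$ on S3. The datum is not flat.

**S4.** Let $\lambda\in\Lambda$. Either $\tau j=k$, or $j$ and $k$ are both black.

Suppose $\tau j=k$. If $i$ is white, then $\Theta\alpha_i=-\alpha_i$ and $\Theta\alpha_j=-\alpha_k$, so $b_{ij}=b_{ik}$. If $i$ is black, then $0\ne z_j\in\mathbf f_{2\alpha_i}=0$. Both are impossible.

So $j$ and $k$ are black. Then $b_{jj}=-2b_{ij}$ and $b_{kk}=-2b_{ik}$, which is case 3. There $\gamma_\lambda$ is a nonzero multiple of $[ijki]+[ikji]$, which takes the value $-2$ on S4. The datum is not flat.

**S5.** The weight lies in $\Lambda$ exactly when, after relabelling, $j$ is black, $k=\tau i$ and $\lambda=\bar\alpha_i$. Put $e=q_{ij}q_{jk}q_{ik}=-t(\lambda)=\pm1$ and
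$$p=\sum(q_{ac}-q_{ac}^{-1})(x_ax_bx_c+e\,x_cx_bx_a),\tag{11}$$
where $(a,b,c)$ runs over the cyclic permutations of $(i,j,k)$. The form pairs $p$ with $x_ix_jx_k$ to give
$$2(q_{ik}-q_{ik}^{-1})+2e\,\big(q_{ij}q_{jk}-q_{ij}^{-1}q_{jk}^{-1}\big)=0.$$
By cyclic symmetry and $\sigma p=ep$, the element $p$ is orthogonal to all six words. So it spans the one-dimensional space $J_\lambda$. We have
$$\gamma(p)=(q_{ik}-q_{ik}^{-1})\,z_i(x_j)\,(1-\varepsilon_i).$$
This is the second part of case 6.

**S6.** In the given normalization, $(\lambda,\alpha_l)=2$ and $(\lambda,\alpha_i)\le0$. So $l$ can be neither black nor paired with $i$. Since $n_l=1$, we get $\lambda\notin\Lambda$.

**S7.** These weights are odd, so they are not in $\Lambda$.

### 7.3. The relations S8

The weight is $\lambda=\alpha_1+2\alpha_2+2\alpha_3$ for $G(3)$, and $\lambda=\alpha_1+2\alpha_2+2\alpha_3+\alpha_4$ for $F(4)$. In both systems, $2$ is the only node not orthogonal to $\lambda$.

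Let $\lambda\in\Lambda$. Then $2$ is white and fixed by $\tau$. For $G(3)$, node $1$ is black. For $F(4)$, the nodes $1$ and $4$ are both black or are exchanged by $\tau$. An exchange would give $\beta_4=\alpha_1+m\alpha_3$ with $6-2m^2=-4$, which is impossible. So we are in case 4 or 5.

Conversely, in these cases the $\bar\alpha_i$ are determined by orthogonality to $X$. One finds $\lambda=\bar\alpha_2$ if $3$ is black, and $\lambda=\bar\alpha_2+\bar\alpha_3$ if $3$ is white. We show that none of these data is flat.

Write words as strings of indices, and keep only the words that begin with $2$ or $3$ and end with $2$. Expanding the brackets gives
$$R_G\equiv2\,(23132-21332-23312+32132+33212),$$
$$\begin{aligned}R_F\equiv{}&2\,(214332-213432+233412-234312+324312-323412)\\&+343212-342312+342132-341232.\end{aligned}$$

**Node 3 black.** The functional $y_2$ kills $J$ and all words ending in a black letter. The letter $x_1$ commutes modulo $J$ with the other black letters. So for $G(3)$, $\gamma_\lambda$ is a nonzero multiple of
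$$[21332]+[23132]+[23312].$$
This takes the value $-2$ on $R_G$.

For $F(4)$, the relations of weights $\alpha_2+\alpha_4$ and $\alpha_2+2\alpha_3$ show that $y_2$ also kills words ending in $42$ or $332$. So $\gamma_\lambda$ is a nonzero multiple of
$$[213432]+[231432]+[234132]+[234312].$$
This takes the value $-4$ on $R_F$. By (T), neither datum is flat.

**Node 3 white.** Here $y_2=c_2[12]$ and $y_3=c_3[v]$, where $v=3$ for $G(3)$ and $v=43$ for $F(4)$. If the datum were flat, then
$$f=\gamma_\lambda-\gamma_{\bar\alpha_2}\gamma_{\bar\alpha_3}$$
would lie in $\mathbf f$. Put $s=q_{23}$. By (1) and (6), $\partial_af=0$ for $a\ne3$, and
$$\partial_3f=c_2c_3\big([v][212]-s^2[212][v]\big).$$
Consider a shuffle of $v$ with $212$ in which $m$ letters $2$ precede the letter $3$. Its coefficient in the parentheses is $s^m-s^{4-m}$.

At $q=1$ we have $s=-1$ for $G(3)$ and $s=1$ for $F(4)$. So $f/\big(c_2c_3(1-s^2)\big)$ specializes, respectively, to
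$$2[33212]-[32312]-[32132],$$
$$2[343212]+[342312]+[324312]+[342132]+[324132]+[321432].$$
These take the values $2$ on $R_G$ and $4$ on $R_F$, which contradicts (T).

Thus each of cases 1–6 prevents flatness. If none occurs, $\gamma$ kills every generator of $J$, and the datum is flat by Theorem B. ∎

## 8. An orthosymplectic example

Take a fork of type D with isotropic white nodes $i$ and $k=\tau i$. Let both be joined to an even black node $j$ that has no black neighbour. Thus $q_{ij}=q_{jk}=q^{-1}$, $q_{jj}=q^2$ and $q_{ik}=-q^2$.

Here $y_i=c_i[jk]$ and $y_k=c_k[ji]$. By Theorem D, flatness forces $c_i=c_k=c$. Formula (5) gives
$$W(x_ix_jx_k)=B_iF_jB_k+q^{-1}cL_iE_jK_kF_j+cL_iK_jK_k,$$
$$W(x_ix_kx_j)=B_iB_kF_j+cL_iE_jK_kF_j,\qquad W(x_jx_ix_k)=F_jB_iB_k+cF_jL_iE_jK_k,$$
and the same formulas with $i$ and $k$ exchanged. For a flat datum, the relation $W(p)=0$ with $p$ as in (11) becomes
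$$\begin{aligned}&(q+q^{-1})(B_iF_jB_k-B_kF_jB_i)-F_j(B_iB_k-B_kB_i)-(B_iB_k-B_kB_i)F_j\\&\qquad=c\,(L_iK_k-L_kK_i)\big((q-q^{-1})F_jE_j-qK_j-q^{-1}L_j\big).\end{aligned}$$
The last factor is the Casimir element of the black $U_q(\mathfrak{sl}_2)$. This diagram is neither quasi-split nor of type A, so the relation is covered by the explicit formulas of neither [CRZ] nor [CS].
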